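# Optimal approximate cloaking for the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and T. Nguyen proved that the regularized transformation cloak for the heat equation has visibility $O(1/|\ln\varepsilon|)$ in two dimensions and $O(\varepsilon)$ in three. We show that a cloak obeying the same material bounds has visibility $O(\varepsilon^{d-1})$, and that no cloak obeying these bounds does better. With a better insulator and the same maximal diffusivity, the visibility drops to $O(\varepsilon^{d+2})$. For that diffusivity, this rate is optimal among all planar cloaks and among radial cloaks in every dimension. The upper bounds are uniform in time and over all cloaked objects. The lower bounds rest on a two-frequency inequality valid for arbitrary anisotropic media.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded domain containing $\overline B_2$, and put $E=\Omega\setminus\overline B_2$. Unless stated otherwise, positive constants $c,C$ depend only on $d$ and $\Omega$.

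A *material* is a measurable pair $(A,\rho)$, where $A$ is a real symmetric matrix (the conductivity) and $\rho$ is a scalar (the heat capacity). Both are bounded above and below by some positive constants. A *cloak* is a material on $B_2\setminus B_1$, and a *content* is a material on $B_1$. We set $(A,\rho)=(I,1)$ on $E$ and compare the solutions of
$$\rho\,\partial_tu_c-\operatorname{div}(A\nabla u_c)=f,\qquad \partial_tu-\Delta u=f,$$
with zero Dirichlet data on $\partial\Omega$ and the same initial value $u_0$. Both $f$ and $u_0$ vanish in $B_2$.

The *visibility* $V_T$ is the least constant such that, for all such data,
$$\|u_c(t)-u(t)\|_{H^1(E)}\le V_T\big(\|u_0\|_{L^2}+\|f\|_{L^1(0,\infty;L^2)}\big),\qquad 0<t<T. \tag{1}$$
We write $V=V_\infty$.

Let $L=-\rho^{-1}\operatorname{div}A\nabla$ be the Dirichlet operator, which is self-adjoint and positive definite in $L^2(\rho\,dx)$. For $g\in L^2(E)$, extended by zero, put $K(t)g=(e^{-tL}g-e^{t\Delta}g)|_E$. By Duhamel's formula,
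$$V_T=\sup_{0<t<T}\|K(t)\|_{L^2(E)\to H^1(E)}.$$

For a bi-Lipschitz map $F$, write
$$F_*A=\frac{\nabla F\,A\,\nabla F^T}{|\det\nabla F|}\circ F^{-1},\qquad F_*\rho=\frac{\rho}{|\det\nabla F|}\circ F^{-1}.$$
For $0<\varepsilon<1/2$, the *standard cloak* [12, 8] is $(F_*I,F_*1)$, where
$$F(x)=\Big(1+\frac{|x|-\varepsilon}{2-\varepsilon}\Big)\frac{x}{|x|},\qquad \varepsilon\le|x|\le2.$$
Put $\mu_2(\varepsilon)=1/|\ln\varepsilon|$, and $\mu_d(\varepsilon)=\varepsilon^{d-2}$ for $d\ge3$.

### 1.2 Previous results

Craster, Guenneau, Hutridurga and Pavliotis [5] obtained an error $O(\varepsilon^d)$ for the standard cloak. Their result concerns time-independent sources and holds after a waiting time depending on $\varepsilon$.

Nguyen and Nguyen [15] proved $V\le C\mu_d(\varepsilon)$ for the standard cloak when $d=2,3$. Their proof uses lower bounds on the coefficients of the content, and it uses the support condition on $u_0$ stated above. To my knowledge, this is the best previous estimate valid at all times.

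Better rates are known for other equations.

- For the Helmholtz equation, a sound-hard lining gives $\varepsilon^d$ (Li, Liu and Sun [13]).
- For steady conduction, the multilayer coatings of Ammari, Kang, Lee and Lim [2] give arbitrarily high powers of $\varepsilon$. See [6] and its references for the existence of these coatings.
- The Helmholtz analogue [3] gives higher powers provided suitable coatings exist. They are sought there numerically.

Limitations on cloaking are known for dispersive electromagnetic media [4] and for particular simplified thermal cloaks [16]. I know of no earlier lower bound for general transient thermal cloaks.

### 1.3 New results

Let $0<\varepsilon<1/2$ and $0<\delta\le1$. Put
$$S=B_{2\varepsilon}\setminus\overline B_\varepsilon,\qquad \alpha=\frac{2^d+(d-1)^{-1}}{2^d-1},\qquad \beta=\frac{2^d}{2^d-1}.$$
Let $(a,\sigma)=(\alpha,\beta)$ on $S$ and $(a,\sigma)=(1,1)$ outside $B_{2\varepsilon}$. Let
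$$G(x)=\Big(\frac32+\frac{|x|-\varepsilon}{2(2-\varepsilon)}\Big)\frac x{|x|},\qquad\varepsilon\le|x|\le2.$$
Both $F$ and $G$ are extended by the identity on $E$. Our cloak is
$$\mathcal C_{\varepsilon,\delta}=\begin{cases}(G_*(aI),\,G_*\sigma)&\text{on }B_2\setminus B_{3/2},\\ (\delta I,\,\delta)&\text{on }B_{3/2}\setminus B_1.\end{cases}$$

The design uses known ideas. The value $\alpha$ is that of the neutral coated sphere [10], used in bilayer thermal cloaks [9]. Cancelling the monopole as well as the dipole appears in [3, 7]. What is new is the time-domain estimate and the matching lower bounds.

**Theorem 1.** For every content, the cloak $\mathcal C_{\varepsilon,\delta}$ satisfies
$$V\le C(\varepsilon^{d+2}+\delta),$$
and the standard cloak satisfies $V\le C\mu_d(\varepsilon)$. The constant depends neither on the content nor on its ellipticity bounds. The same estimates hold at all times for time-independent $f$, with $\|f\|_{L^2}$ replacing $\|f\|_{L^1(0,\infty;L^2)}$ in (1).

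Write $\hat x=x/|x|$. Call a cloak *radial* if $A=a_r(|x|)\,\hat x\otimes\hat x+a_t(|x|)(I-\hat x\otimes\hat x)$.

**Theorem 2.** There is $M=M(d,\Omega)\ge1$ such that the following hold for the content $(I,M)$.

- **(a)** If $0<\delta\le1$, every cloak with $A\ge\delta I$ has $V\ge c\delta$.
- **(b)** If $0<\varepsilon\le1$, every cloak with $A\le\varepsilon^{-2}\rho I$ has $V\ge c\varepsilon^{d+2}$, provided that $d=2$ or the cloak is radial.
- **(c)** The standard cloak has $V\ge c\mu_d(\varepsilon)$.

The exponents in (a) and (b) persist on every finite time interval. With $\kappa=\delta$ and $\kappa=\varepsilon^{d+2}$ respectively,
$$V_T\ge c_T\,\kappa\,\exp\big(-C_T\sqrt{\ln(1/\kappa)}\big). \tag{2}$$

A rate in $\varepsilon$ is meaningful only relative to the materials allowed. For $\delta\le\varepsilon^{d-1}$, let $\mathfrak M(\varepsilon,\delta)$ be the set of all cloaks satisfying
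$$\Lambda^{-1}\delta I\le A\le\Lambda\max(1,\varepsilon^{d-3})I,\qquad \Lambda^{-1}\delta\le\rho\le\Lambda,\qquad A\le\Lambda\varepsilon^{-2}\rho I,$$
where $\Lambda=\Lambda(d)$ is a fixed large constant.

Consider a radial map with radial derivative $g'$ and tangential stretch $1/\tau$. It sends $(aI,\sigma)$ to a material with
$$a_r=ag'\tau^{d-1},\qquad a_t=a\tau^{d-3}/g',\qquad \rho=\sigma\tau^{d-1}/g'. \tag{3}$$
For both $F$ and $G$ we have $g'\asymp1$, and $\tau$ ranges from order $\varepsilon$ to $1$. Hence $\mathcal C_{\varepsilon,\delta}\in\mathfrak M(\varepsilon,\delta)$. The standard cloak lies in $\mathfrak M(\varepsilon,\varepsilon^{d-1})$ and attains each bound of that class up to a constant. Theorems 1 and 2 therefore give the following.

**Corollary 3.** Let $\delta\le\varepsilon^{d-1}$. If $d=2$, or if $\delta\ge\varepsilon^{d+2}$, then
$$\inf_{\mathfrak M(\varepsilon,\delta)}\ \sup_{\text{contents}}V\ \asymp\ \delta+\varepsilon^{d+2}.$$
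In the remaining case, the same holds with the infimum taken over radial cloaks.

| Cloak | $d=2$ | $d=3$ |
|---|---|---|
| Standard cloak [15] | $1/\lvert\ln\varepsilon\rvert$ | $\varepsilon$ |
| Optimal cloak with the same material bounds | $\varepsilon$ | $\varepsilon^2$ |
| Optimal cloak with $\delta=\varepsilon^{d+2}$ | $\varepsilon^4$ | $\varepsilon^5$ |

The case of nonradial cloaks with $d\ge3$ and $\delta\ll\varepsilon^{d+2}$ is not settled here.

## 2. Proof of Theorem 1

### 2.1 A duality criterion

Let $s$ lie in the closed sector $\Sigma=\{|\arg s|\le3\pi/4\}\cup\{0\}$. On the complex space $H^1_0(\Omega)$, define a symmetric bilinear form and a norm by
$$\mathfrak b(v,\varphi)=\int_\Omega A\nabla v\cdot\nabla\varphi+s\rho v\varphi,\qquad \|v\|_s^2=\int_\Omega A\nabla v\cdot\nabla\bar v+|s|\rho|v|^2.$$
For every medium, $|\mathfrak b(v,\bar v)|\ge c\|v\|_s^2$ with an absolute constant $c$.

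Let $f,g$ be linear functionals on $H^1(E)$ of norm at most one. They act on $H_0^1(\Omega)$ by restriction. Define $v_c,w_c$ by $\mathfrak b(v_c,\cdot)=f$ and $\mathfrak b(w_c,\cdot)=g$. Let $v,w$ be the corresponding solutions for the homogeneous medium.

Write $O_*(\kappa)$ for a quantity bounded by $C_n\kappa(1+|s|)^{-n}$ for every $n$. We claim that
$$\|v\|_{C^3(\overline B_1)}+\|w\|_{C^3(\overline B_1)}=O_*(1). \tag{4}$$
Indeed, $\|v\|_{H^1(\Omega)}\le C$ and $\Delta v=sv$ in $B_2$. Testing with $\eta^2\bar v$, for real $\eta\in C_c^\infty(B_2)$, gives
$$|s|\int\eta^2|v|^2\le C\int|\nabla\eta|^2|v|^2.$$
Iteration over nested balls yields $\|v\|_{L^2(B_{3/2})}=O_*(1)$. Now (4) follows from $\Delta^jv=s^jv$ and interior regularity.

**Lemma 4.** Suppose that to each such $v$ we can associate $\tilde v\in H_0^1(\Omega)$, equal to $v$ on $E$, so that the residual $\mathcal R_v=\mathfrak b(\tilde v,\cdot)-f$ satisfies
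$$\mathcal R_v(\varphi)=O_*(\sqrt\kappa)\,\|\varphi\|_s,\qquad \mathcal R_v(\tilde w)=O_*(\kappa) \tag{5}$$
for all $\varphi,f,g$ and $s\in\Sigma$. Then $V\le C\kappa$, and the same bound holds for time-independent sources.

*Proof.* Since $\mathfrak b(\tilde w-w_c,\cdot)=\mathcal R_w$, coercivity gives $\|\tilde w-w_c\|_s=O_*(\sqrt\kappa)$. Hence
$$g(v-v_c)=\mathfrak b(\tilde v-v_c,w_c)=\mathcal R_v(\tilde w)+\mathcal R_v(w_c-\tilde w)=O_*(\kappa).$$
Taking the supremum over $g$ gives $\|v_c-v\|_{H^1(E)}=O_*(\kappa)$.

For $f\in L^2(E)$ we have $v_c=(s+L)^{-1}f$, so
$$K(t)f=\frac1{2\pi i}\int_{\partial\Sigma}e^{st}(v_c-v)|_E\,ds,$$
with the contour oriented upwards. On $\partial\Sigma$ we have $|e^{st}|\le1$, and thus $V\le C\kappa$.

A time-independent source contributes $\int_0^tK(\tau)f\,d\tau$. This is given by the same formula with $ds/s$ in place of $ds$, on the boundary of $\Sigma\setminus\{|s|<1/t\}$. On that contour $\int|e^{st}|\,|ds|/|s|\le C$. ∎

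Our functions $\tilde v$ will vanish on $B_1$, so the content never enters (5).

Put $\Omega_\varepsilon=\Omega\setminus\overline B_\varepsilon$. If $\varphi\in H^1(\Omega_\varepsilon)$ vanishes on $\partial\Omega$, then $\int_{\Omega_\varepsilon}\operatorname{div}(x|\varphi|^2)\le0$. Consequently, uniformly in $\varepsilon$,
$$\|\varphi\|_{L^2(\Omega_\varepsilon)}\le C\|\nabla\varphi\|_{L^2(\Omega_\varepsilon)}. \tag{6}$$

### 2.2 The cloak $\mathcal C_{\varepsilon,\delta}$

On $S$ define
$$X(x)=\frac{d-1+\varepsilon^d|x|^{-d}}{d-1+2^{-d}}\,x.$$
This map is odd and harmonic, with $|X|\le C\varepsilon$ and $|\nabla X|\le C$. On $\partial B_\varepsilon$ it satisfies $\partial_rX=0$. On $\partial B_{2\varepsilon}$ it satisfies $X=x$ and $\alpha\,\partial_rX=\hat x$. Therefore
$$\int_S\alpha\nabla X_j\cdot\nabla\psi=\int_{\partial B_{2\varepsilon}}\hat x_j\psi,\qquad\psi\in H^1(S). \tag{7}$$

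Let $z_v=v-v(0)-\nabla v(0)\cdot x$. Define $\hat v$ on $\Omega_\varepsilon$ by
$$\hat v=v\ \text{ outside }B_{2\varepsilon},\qquad \hat v=v(0)+\nabla v(0)\cdot X+z_v\ \text{ on }S.$$
Then set
$$\tilde v=\hat v\circ G^{-1}\ \text{ outside }B_{3/2},\qquad \tilde v(x)=2(|x|-1)_+\,\hat v(\varepsilon\hat x)\ \text{ in }B_{3/2}.$$
The pieces match at the interfaces, and $\|\tilde v\|_{W^{1,\infty}(B_{3/2})}=O_*(1)$ by (4).

A change of variables, the equation for $v$, and (7) give
$$\mathcal R_v(\varphi)=Q(\varphi\circ G)+\delta\int_{B_{3/2}\setminus B_1}(\nabla\tilde v\cdot\nabla\varphi+s\tilde v\varphi),$$
where
$$Q(\psi)=\int_S(\alpha\nabla z_v\cdot\nabla\psi+s\beta\hat v\psi)-\int_{\partial B_{2\varepsilon}}\psi\,\partial_rz_v.$$
The term containing $\delta$ is $O_*(\sqrt\delta)\|\varphi\|_s$, and it is $O_*(\delta)$ when $\varphi=\tilde w$. It remains to estimate $Q$.

By Taylor's formula, on $\overline B_{2\varepsilon}$ we have
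$$z_v=O_*(\varepsilon^2),\qquad\nabla z_v=O_*(\varepsilon),\qquad\nabla z_v^{\rm odd}=O_*(\varepsilon^2),$$
where $z_v^{\rm odd}$ is the odd part under $x\mapsto-x$. Since $\Delta z_v=sv$ and $\beta|S|=|B_{2\varepsilon}|$,
$$Q(1)=s\Big(\beta\int_Sz_v-\int_{B_{2\varepsilon}}z_v\Big)=O_*(\varepsilon^{d+2}). \tag{8}$$

Let $\psi=\varphi\circ G$, and let $\psi_S$ be its mean over $S$. The scaled Poincaré and trace inequalities read
$$\varepsilon^{-1}\|\psi-\psi_S\|_{L^2(S)}+\varepsilon^{-1/2}\|\psi-\psi_S\|_{L^2(\partial B_{2\varepsilon})}\le C\|\nabla\psi\|_{L^2(S)}\le C\|\varphi\|_s.$$
They give $Q(\psi-\psi_S)=O_*(\varepsilon^{1+d/2})\|\varphi\|_s$. By (6), $|\psi_S|\le C\varepsilon^{-d/2}\|\varphi\|_s$. Together with (8), this gives
$$Q(\psi)=O_*(\varepsilon^{1+d/2})\|\varphi\|_s.$$

Finally,
$$Q(\hat w)=w(0)Q(1)+\sum_j\partial_jw(0)\,Q(X_j)+Q(z_w).$$
Each term of $Q(z_w)$ is $O_*(\varepsilon^{d+2})$ by the Taylor bounds. Since $X_j$ is odd, only the odd parts of $z_v$ and $\hat v$ contribute to $Q(X_j)$. We have $\nabla z_v^{\rm odd}=O_*(\varepsilon^2)$ and $\hat v^{\rm odd}=O_*(\varepsilon)$ on $S$, so $Q(X_j)=O_*(\varepsilon^{d+2})$ as well.

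Thus (5) holds with $\kappa=\varepsilon^{d+2}+\delta$.

### 2.3 The standard cloak

Let $p$ be the continuous function equal to $1$ on $B_\varepsilon$, equal to $0$ outside $B_1$, and harmonic in between. In that annulus $|\nabla p|=|x|^{1-d}/\int_\varepsilon^1r^{1-d}dr$, so
$$\|\nabla p\|_{L^2}^2+\|\nabla p\|_{L^1}\le C\mu_d(\varepsilon).$$
Take $\tilde v=((1-p)v)\circ F^{-1}$ outside $B_1$, and $\tilde v=0$ in $B_1$. Put $\psi=\varphi\circ F$ and test the equation for $v$ with $(1-p)\psi$. This gives
$$\mathcal R_v(\varphi)=\int_{\Omega_\varepsilon}\nabla p\cdot(\psi\nabla v-v\nabla\psi).$$
By (4) and (6), this is $O_*(\mu_d(\varepsilon)^{1/2})\|\varphi\|_s$. For $\psi=(1-p)w$ it is $O_*(\mu_d(\varepsilon))$. Lemma 4 now completes the proof of Theorem 1. ∎

## 3. A two-frequency inequality

Fix $R>2$ with $\overline B_R\subset\Omega$. From now on functions are real, and unmarked integrals are over $B_R$. Write
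$$\Gamma(u,v)=A\nabla u\cdot\nabla v,\qquad\Gamma(u)=\Gamma(u,u),\qquad\mathcal E(u)=\int\Gamma(u),\qquad\mathcal T=H^1_0(B_R)\cap L^\infty.$$

Fix a unit vector $\nu$. For $s>0$, let $u_\pm$ solve
$$\operatorname{div}(A\nabla u_\pm)=s\rho u_\pm\ \text{ in }B_R,\qquad u_\pm=e^{\pm\sqrt s\,\nu\cdot x}\ \text{ on }\partial B_R.$$
By elliptic regularity and the maximum principle, $u_\pm$ are continuous and strictly positive on $\overline B_R$. We may therefore write
$$u_\pm=h_s\,e^{\pm\sqrt s\,\phi_s},$$
where $h_s,\phi_s\in H^1\cap L^\infty$ and $\inf h_s>0$. On $\partial B_R$ we have $h_s=1$ and $\phi_s=\nu\cdot x$. The comparison principle gives $u_\pm\le e^{R\sqrt s}$ and $u_\pm\le e^{2R\sqrt s}u_\mp$. Hence
$$h_s\le e^{R\sqrt s},\qquad|\phi_s|\le R.$$

Test the equation for $u_\pm$ with $\zeta u_\mp$, where $\zeta\in\mathcal T$. The difference and the sum of the two identities are
$$\int h_s^2\,\Gamma(\phi_s,\zeta)=0, \tag{9}$$
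$$\int h_s\Gamma(h_s,\zeta)+\zeta\,\Gamma(h_s)+s\zeta h_s^2\big(\rho-\Gamma(\phi_s)\big)=0. \tag{10}$$
Define
$$\Phi(s)=\int\Gamma(u_+,u_-)+s\rho u_+u_-=\mathcal E(h_s)+sN_s,\qquad N_s=\int h_s^2\big(\rho-\Gamma(\phi_s)\big).$$

The number $\Phi(s)$ is a boundary measurement, and it vanishes for the homogeneous medium. The next lemma shows that two values of $\Phi$ control the interior energy $\mathcal E(h_s)$. The substitution $h=\sqrt{u_+u_-}$ is borrowed from variational formulas for principal eigenvalues of nonsymmetric operators [11, 14].

**Lemma 5.** For every medium and $0<s<s'$,
$$\mathcal E(h_s)\le\frac{s'\Phi(s)-s\Phi(s')}{s'-s}\le\mathcal E(h_{s'}).$$

*Proof.* Let $s,s'>0$ be in either order, and put $h=h_s$, $g=h_{s'}$. Taking $\zeta=g^2/h^2-1$ in (10) gives
$$\Phi(s)=\int2\frac gh\Gamma(g,h)-\frac{g^2}{h^2}\Gamma(h)+sg^2\big(\rho-\Gamma(\phi_s)\big).$$
The first two terms of the integrand add up to at most $\Gamma(g)$. By (9), $\phi_{s'}$ minimizes $\int g^2\Gamma(\cdot)$ for its boundary values, so $\int g^2\Gamma(\phi_s)\ge\int g^2\Gamma(\phi_{s'})$. Using both orders of $s$ and $s'$, we obtain
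$$\Phi(s)\le\mathcal E(h_{s'})+sN_{s'},\qquad\Phi(s')\le\mathcal E(h_s)+s'N_s.$$
Substituting these, one at a time, into $s'\Phi(s)-s\Phi(s')$ gives the two inequalities. ∎

Let $h^\nu$ denote the function $h_s$ for $s=1$ and direction $\nu$, and put
$$D=\sup_{|\nu|=1}\mathcal E(h^\nu).$$

**Lemma 6.** For every medium, $D\le CV$. Moreover, for $T<\infty$ and $s\ge1$,
$$D\le C_Te^{C\sqrt s}\big(V_T+e^{-sT}\big). \tag{11}$$

*Proof.* Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $B_R$. Put
$$v_\pm=\chi e^{\pm\sqrt s\,\nu\cdot x},\qquad f=(s-\Delta)v_+,\qquad v_c=(s+L)^{-1}f.$$
Then $f=0$ in $B_R$ and $\|f\|_{L^2}\le Ce^{C\sqrt s}$. On $E$,
$$z:=v_c-v_+=\int_0^\infty e^{-st}K(t)f\,dt.$$
The spectral theorem gives $\|K(t)\|\le2(1+t^{-1/2})$. Hence, for $s\ge1$,
$$\|z\|_{H^1(E)}\le Ce^{C\sqrt s}\big(V_T+C_Te^{-sT}\big),$$
where the last term is absent if $T=\infty$.

Let $\mathfrak b_R$ be the form $\mathfrak b$ with integration over $B_R$. Fix a smooth $\eta$ that vanishes near $\overline B_2$ and equals $1$ near $\partial B_R$. Since $u_-$ and $v_c$ solve the source-free equation in $B_R$,
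$$\mathfrak b_R(v_c-u_+,u_-)=\mathfrak b_R(\eta z,u_-),\qquad\mathfrak b_R(v_c,u_-)=\mathfrak b_R(v_c,\eta v_-).$$
The medium is homogeneous on the support of $\eta$, and $\Delta v_+=sv_+$ in $B_R$. Therefore
$$\mathfrak b_R(v_+,\eta v_-)=\int\nabla v_+\cdot\nabla v_-+sv_+v_-=0.$$
Combining these identities gives
$$\Phi(s)=\mathfrak b_R(z,\eta v_-)-\mathfrak b_R(\eta z,u_-).$$

By Dirichlet's principle, $\mathfrak b_R(u_-,u_-)\le\mathfrak b_R(\eta v_-,\eta v_-)\le Ce^{C\sqrt s}$. Thus $|\Phi(s)|\le Ce^{C\sqrt s}\|z\|_{H^1(E)}$. Lemma 5 gives
$$\mathcal E(h^\nu)\le\mathcal E(h_s)\le2\Phi(s)-\Phi(2s),$$
which proves (11). For $T=\infty$, take $s=1$. ∎

Suppose $D\ge c\kappa$ with $\kappa\le1$. Choosing $s=C'_T(1+\ln(1/\kappa))$ in (11), with $C'_T$ large, gives (2). **It therefore suffices to prove Theorem 2(a)–(c) with $D$ in place of $V$.**

### Proof of Theorem 2(a) and (c)

Take $M=4Rd+16R^2$. The function $U=\exp(R+2R(|x|^2-1))$ satisfies $\Delta U\le MU$ in $B_1$ and equals $e^R$ on $\partial B_1$. For the content $(I,M)$ and $s=1$, comparison gives $u_\pm\le U$ in $B_1$. So, whatever the cloak,
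$$h^\nu\le e^{-R/2}<\tfrac12\quad\text{on }\overline B_{1/2}. \tag{12}$$

For (a), Poincaré's inequality and (12) give
$$D\ge\delta\int|\nabla h^\nu|^2\ge c\delta\int(1-h^\nu)^2\ge c\delta.$$

For (c), note that $h^\nu$ changes by at least $1/2$ along each ray from $\partial B_{1/2}$ to $\partial B_R$. By Cauchy–Schwarz and (3),
$$D\ge c\Big(\int_{1/2}^R\frac{dr}{a_r(r)\,r^{d-1}}\Big)^{-1}\ge c\Big(C+\int_\varepsilon^2r^{1-d}dr\Big)^{-1}\ge c\mu_d(\varepsilon).\qquad∎$$

## 4. Harmonic coordinates in a nearly invisible medium

In this section the medium is arbitrary. We show that, in harmonic coordinates, it looks Euclidean at all scales well above $D^{1/(d+2)}$.

Let $Y=(Y_1,\dots,Y_d)$ solve $\operatorname{div}(A\nabla Y_i)=0$ in $B_R$, with $Y=x$ on $\partial B_R$. Then $Y$ is continuous and $|Y|\le R$. Put
$$\Gamma_{ij}=\Gamma(Y_i,Y_j),\qquad q=\sum_i\Gamma_{ii},\qquad h=h^{e_1},\qquad m=\rho h^2.$$
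Comparison with $\eta x$, where $\eta$ is the cutoff of Lemma 6, gives $\int q\le C$. Testing with $\zeta^2Y_i$ gives Caccioppoli's inequality:
$$\int\zeta^2q\le C\mathcal E(\zeta)\quad(\zeta\in\mathcal T),\qquad\text{and in particular}\qquad\int(1-h^\nu)^2q\le CD. \tag{13}$$

For $\zeta\in\mathcal T$, set
$$[\zeta]=\sqrt{D\,\mathcal E(\zeta)}+D\|\zeta\|_\infty.$$
For integrable functions $P,P'$, write $P\approx P'$ if $|\int\zeta(P-P')|\le C[\zeta]$ for all $\zeta\in\mathcal T$.

**Lemma 7.** We have $\Gamma_{ij}\approx m\,\delta_{ij}$. Consequently $m\approx q/d$ and $\Gamma_{ij}\approx\delta_{ij}\,q/d$.

*Proof.* Fix $\nu$. Let $g=h^\nu$, let $\phi$ be the corresponding function $\phi_1$, and let $y=\nu\cdot Y$. The functions $g,\phi,y$ are bounded by $C$, and $p=\phi-y$ lies in $\mathcal T$. For vector fields write $\|\xi\|_A^2=\int A\xi\cdot\xi$.

By (9), $\int g^2\Gamma(p)=-\int g^2\Gamma(y,p)$. Add the identity $0=\int\Gamma(y,(2g-g^2)p)$ and use (13):
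$$\|g\nabla p\|_A^2=2\int(1-g)\big(g\,\Gamma(y,p)+p\,\Gamma(y,g)\big)\le C\sqrt D\,\|g\nabla p\|_A+CD.$$
Hence $\|g\nabla p\|_A\le C\sqrt D$. By (13) again, the field
$$\xi=g\nabla\phi-\nabla y=g\nabla p-(1-g)\nabla y$$
satisfies $\|\xi\|_A\le C\sqrt D$.

Now $g^2\Gamma(\phi)-\Gamma(y)=2A\xi\cdot\nabla y+A\xi\cdot\xi$, and $\|\zeta\nabla y\|_A^2\le C\mathcal E(\zeta)$ by (13). So $g^2\Gamma(\phi)\approx\Gamma(y)$. Identity (10) gives $\rho g^2\approx g^2\Gamma(\phi)$. Therefore
$$\rho\,(h^\nu)^2\approx\Gamma(\nu\cdot Y). \tag{14}$$

It remains to remove the dependence of the left side on $\nu$. Let $\nu'$ be any unit vector. Multiplication by $(h^{\nu'})^2$ preserves $\approx$, because $[\zeta(h^{\nu'})^2]\le C[\zeta]$. Also, $(h^{\nu'})^2\Gamma(y)\approx\Gamma(y)$ by Cauchy–Schwarz and (13). Using (14) in the directions $\nu$ and $e_1$, we get
$$\Gamma(\nu\cdot Y)\approx\rho\,(h^\nu)^2(h^{e_1})^2\approx\Gamma(Y_1)\approx m.$$
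Polarization in $\nu$ finishes the proof. ∎

For a ball with $\overline{B_r(b)}\subset B_R$, define
$$Z=\frac{Y-b}r,\qquad W=(1-|Z|^2)_+,\qquad H(b,r)=\int W^4q,\qquad\theta(r)=\sqrt{D/r^{d+2}}.$$
The proof of the next lemma follows the pattern of the monotonicity formula for minimal surfaces.

**Lemma 8.** There are $r_0,\theta_0>0$, depending only on $d$ and $\Omega$, with the following property. If $|b-Y(0)|\le r_0$, $r\le r_0$ and $\theta(r)\le\theta_0$, then $\overline{B_{2r}(b)}\subset B_R$, and
$$H(b,r)\ge cr^d,\qquad\int_{\{|Y-b|<r\}}(q+m)\le Cr^d. \tag{15}$$
Moreover,
$$\int W^3|Z|^2q=\frac d8H(b,r)+O(\theta(r)r^d). \tag{16}$$

*Proof. Step 1: bounds at unit scale.* Put $R'=(R+2)/2$. We claim that there is $R_1<R$, independent of the medium, such that
$$|Y|\le R_1\ \text{ on }B_{R'},\qquad\int_{B_{R'}}q\ge c. \tag{17}$$
On $B_R\setminus\overline B_2$, the map $Y$ has harmonic components, is bounded by $R$, and equals $x$ on $\partial B_R$. The family of all such maps is compact in $C^1_{\rm loc}(\overline B_R\setminus\overline B_2)$.

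Each member of the family has modulus less than $R$ on $\partial B_{R'}$, by the strong maximum principle. Each has positive Dirichlet integral on a fixed closed subannulus of $B_{R'}\setminus\overline B_2$, by analyticity. Compactness makes both bounds uniform. The maximum principle for the functions $\nu\cdot Y$ extends the first bound to $B_{R'}$. This proves (17).

Put $r_0=(R-R_1)/4$. In the remaining steps, $|b|\le R_1+r_0$ and $r\le2r_0$.

*Step 2: derivatives of $H$.* Let $P$ be a fixed polynomial and $\zeta=W^3P(Z)$. Then $\zeta\in\mathcal T$ and $\Gamma(\zeta)\le Cr^{-2}W^4q$. Thus
$$[\zeta]\le C\mathsf e,\qquad\text{where }\mathsf e=r^{-1}\sqrt{DH}+D. \tag{18}$$

Testing the equation for $Y_i$ with $W^4$ gives $\sum_j\int W^3Z_j\Gamma_{ij}=0$. By Lemma 7,
$$r\,\partial_{b_i}H=8\int W^3Z_i\,q=O(\mathsf e). \tag{19}$$
Testing with $W^4Z_i$, summing over $i$, and using Lemma 7 gives
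$$H=8\sum_{i,j}\int W^3Z_iZ_j\Gamma_{ij}=\frac8d\int W^3|Z|^2q+O(\mathsf e)=\frac rd\,\partial_rH+O(\mathsf e). \tag{20}$$

*Step 3: passage to small scales.* Cover $\overline B_{R_1}$ by a fixed finite family of balls of radius $r_0$ centred in it. By (17), $H(b,2r_0)\ge c$ at one of the centres. The hypothesis gives $D\le\theta_0^2r_0^{d+2}$. So, if $\theta_0$ is small, (19) yields
$$c\le H(b,2r_0)\le C\qquad\text{for all }|b|\le R_1+r_0.$$

Put $\Theta(r)=H(b,r)/r^d$. While $\theta(r)\le1$, identity (20) gives $|r\Theta'|\le C\theta(r)(1+\Theta)$. Integrating from $r$ to $2r_0$, we obtain
$$\Big|\ln\frac{1+\Theta(r)}{1+\Theta(2r_0)}\Big|\le C\theta(r).$$
For small $\theta_0$ it follows that $c\le\Theta(r)\le C$, and hence
$$\mathsf e\le C\theta(r)r^d. \tag{21}$$
Now (16) follows from (20). Lemma 7 also gives $\int W^4(q+m)\le Cr^d$. Applying this with radius $2r$ proves the upper bound in (15). ∎

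## 5. Proof of Theorem 2(b)

Take the content $(I,M)$. Then $A\le\varepsilon^{-2}\rho I$ throughout $B_R$. By (12),
$$|x|>\tfrac12\quad\text{and}\quad A\le4\varepsilon^{-2}mI\qquad\text{on }\{h>\tfrac12\}. \tag{22}$$

Let $\lambda\in(0,1)$ be small, put $r=\lambda\varepsilon$, and suppose that $\theta(r)\le\lambda$. We will deduce $c\le C\lambda$, with constants independent of $\lambda$. For a sufficiently small fixed $\lambda$ this is impossible. Hence $D>\lambda^2(\lambda\varepsilon)^{d+2}$, as required.

For small $\lambda$, Lemma 8 applies to all radii in $[r/4,5r]$ and all centres within $2r$ of $Y(0)$.

### 5.1 Radial cloaks

By uniqueness, $Y$ commutes with orthogonal maps. Thus $Y=y(|x|)\hat x$ and $Y(0)=0$. Take $b=0$ and consider the tangential energy density
$$J=\sum_{i,j}\big(|Z|^2\delta_{ij}-Z_iZ_j\big)\Gamma_{ij}=(d-1)\,|Z|^2\,a_t\,\frac{y^2}{|x|^2}.$$
By Lemma 7, (18), (21) and Lemma 8,
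$$\int W^3J=\frac{d-1}8H(0,r)+O(\lambda r^d)\ge(c-C\lambda)r^d.$$

We now bound the same integral from above.

- On $\{h\le1/2\}$ we have $W^3J\le q\le4(1-h)^2q$. By (13), this set contributes at most $CD\le C\lambda^2r^d$.
- On $\{h>1/2\}\cap\{W>0\}$ we have $|y|<r$, so (22) gives $W^3J\le C\varepsilon^{-2}r^2m=C\lambda^2m$. By (15), this set contributes at most $C\lambda^2r^d$.

Hence $c\le C\lambda$.

### 5.2 Arbitrary planar cloaks

Let $d=2$, so that $\sqrt D\le\lambda r^2$. We use the following theorem of Alessandrini and Nesi [1].

> Let $A$ be a measurable, symmetric, bounded and uniformly elliptic matrix field on a disc. Let $Y$ be continuous on the closed disc, with $\operatorname{div}(A\nabla Y_i)=0$ for $i=1,2$. If $Y$ maps the boundary homeomorphically onto a convex closed curve, then $Y$ is a homeomorphism of the closed disc onto the closed region bounded by that curve.

Thus our $Y$ is a homeomorphism of $\overline B_R$. We use $z=(Y-Y(0))/r$ as coordinates.

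*A separating function.* Take five equally spaced radii of $B_R$. Their images under $z$ are simple arcs that start at $0$, are otherwise disjoint, and leave the square $[-2,2]^2$. Two of them first meet the boundary of the square on the same side. Rotating the coordinates $z$ by a multiple of $\pi/2$ does not affect our estimates, so we may assume this side is $\{z_2=2\}$.

On each of these two arcs, keep the piece that ends at this first meeting and starts at the last preceding visit to $\{z_2=1\}$. We obtain disjoint cross-cuts $\gamma_0,\gamma_1$ of the strip $\{1<z_2<2\}$, both contained in $\{|z_1|\le2\}$. They divide the strip into a left, a middle and a right part. Label them so that $\gamma_0$ borders the left part.

Choose a smooth function $\psi_0(\hat x)$ with values in $[0,1]$ and $|\nabla\psi_0|\le C/|x|$. We require it to equal $j$ in a sector around the radius that produced $\gamma_j$, for $j=0,1$. On
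$$U=\{x\in B_R:\ |z_1|<4,\ 1<z_2<2\},$$
define $\psi=0$ on the left part, $\psi=1$ on the right part, and $\psi=\psi_0$ elsewhere.

The function $\psi$ is locally constant near the two cuts. It is therefore a smooth function of $x\in U$, with $|\nabla\psi|\le C/|x|$. Note that $0\notin\overline U$.

Put $\xi=\min\{1,(2h-1)_+\}$. Then $\xi$ vanishes on $\{h\le1/2\}$, and $0\le1-\xi\le2|1-h|$. By (22), and (15) with radius $5r$,
$$\int_U\xi^2\Gamma(\psi)\le C\varepsilon^{-2}\int_Um\le C\lambda^2,\qquad\int_U\big(\Gamma(z_1)+\Gamma(z_2)\big)\le C,\qquad\mathcal E(\xi)\le4D. \tag{23}$$

*The flux through $U$.* Fix a smooth nondecreasing function $p$ that equals $0$ on $(-\infty,-3]$, equals $1$ on $[3,\infty)$, and has $p'>0$ on $[-1,1]$. Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi=1$ on $[5/4,7/4]$. Below, $p,p'$ are evaluated at $z_1$, and $\chi,\chi'$ at $z_2$.

Let $\omega=\xi(\psi-p)$, which vanishes where $|z_1|\ge3$. The functions $\omega\chi$ and $\omega\chi'$ have compact support in $U$ and belong to $\mathcal T$. By (23), their sup norms and energies are at most $C$. Testing the equation for $z_1$ with $\omega\chi$ gives
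$$\int_U\xi\chi p'\,\Gamma(z_1)=\int_U\xi\chi\,\Gamma(z_1,\psi)+\int_U\chi(\psi-p)\,\Gamma(z_1,\xi)+\int_U\omega\chi'\,\Gamma(z_1,z_2). \tag{24}$$
The first two terms on the right are $O(\lambda)$ by (23). Since $\Gamma_{12}\approx0$, the third is at most $Cr^{-2}[\omega\chi']\le C\lambda$ in absolute value.

For the left side, let $W$ and $H$ correspond to the ball of radius $r/4$ centred at the point $z=(0,3/2)$. Then $\chi p'\ge cW^4$. Lemmas 7 and 8, with (18) and (21), give
$$\int W^4\Gamma(z_1)=r^{-2}\big(H/2+O(\lambda r^2)\big)\ge c-C\lambda.$$
By Cauchy–Schwarz and (13),
$$\int(1-\xi)W^4\Gamma(z_1)\le Cr^{-2}\sqrt{DH}\le C\lambda.$$
So the left side of (24) is at least $c-C\lambda$, while the right side is at most $C\lambda$. Hence $c\le C\lambda$. This completes the proof of Theorem 2. ∎

**Remark.** Replace the layer $S$ in our cloak by any fixed multilayer coating scaled by $\varepsilon$. Since $|\nabla G|\le C/\varepsilon$, the resulting cloak satisfies $A\le C'\varepsilon^{-2}\rho I$, with $C'$ depending on the coating. By Theorem 2(b), no number of concentric layers, and in the plane no arrangement of layers at all, improves on the order $\varepsilon^{d+2}$. The arbitrary-order enhancement available for steady conduction [2, 6] therefore does not extend to the heat equation.
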